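\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,float}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\fw}{\overrightarrow{Z}}
\newcommand{\bw}{\overleftarrow{Z}}

\title{\textbf{The Proof of the Cames van Batenburg--Kang--Pirot Conjecture
for Maximum Degree at Least $2k+O(1)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020, Cames van Batenburg, Kang and Pirot conjectured that a graph $G$
with maximum degree $\Delta$ and no cycle of length $2k$ satisfies
$\omega(L(G)^2)\leq(2k-1)\Delta-\binom{2k-1}{2}$. They proved the case
$k=2$, $\Delta\geq4$. In this paper, we prove the conjecture for every
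$k\geq3$ and every $\Delta\geq2k+C$, where $C$ is an absolute constant,
and we determine the extremal strong cliques. We also show that the
inequality fails at $\Delta=2k-2$, so our degree condition is best
possible up to the value of $C$. The main tool is a count of the edges of
a strong clique around a cycle, similar to one in the recent proof of the
Faudree--Gy\'arf\'as--Schelp--Tuza conjecture by Lu, Qiao, Ying and Song.
A first application of the count produces a large complete subgraph, and
a second gives the exact bound. Bounded values of $k$ are treated by a
direct argument.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preliminaries}

Graphs in this paper are finite and simple. We write $N_G(v)$ for the
neighborhood of a vertex $v$ and $\Delta(G)$ for the maximum degree of $G$.
A graph is \emph{$C_\ell$-free} if it has no cycle of length $\ell$ as a
subgraph. A \emph{clique} is a set of pairwise adjacent vertices.

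Two disjoint edges are \emph{joined} if an endpoint of one is adjacent to
an endpoint of the other. A \emph{strong clique} is a set of edges in which
every two disjoint edges are joined. Strong cliques of $G$ are the cliques
of $L(G)^2$, the square of the line graph, so their maximum size is
$\omega(L(G)^2)$.

For a given degree bound $\Delta$, put
\[
 f(n)=n\Delta-\binom n2 .
\]
At most $f(n)$ edges meet a clique on $n$ vertices. Note that
$f(n+1)-f(n)=\Delta-n$.

The only outside result that we need is a consequence of the theorem of
K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}: for fixed $t$, an $n$-vertex
graph with no $K_{t,t}$ subgraph has $o(n^2)$ edges. The $2\mu$ endpoints of
a matching of size $\mu$ in a strong clique span at least $\binom\mu2$
edges. This gives the following statement.

\begin{lemma}\label{lem:kst}
For every $t$ there is an integer $\mu(t)$ with the following property. If
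$M$ is a matching of at least $\mu(t)$ edges in a strong clique of $G$,
then $G[V(M)]$ contains $K_{t,t}$.
\end{lemma}

\subsection{Background and Main Result}

In 1990, Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST} conjectured that
$\omega(L(G)^2)\leq\frac54\Delta(G)^2$. This is the clique version of the
Erd\H{o}s--Ne\v{s}et\v{r}il conjecture on strong edge coloring. After
partial results including those of Faron and Postle~\cite{FP} and of Kumar,
Mohar and Pragada~\cite{KMP}, it was proved by Lu, Qiao, Ying and
Song~\cite{LQYS}.

Cames van Batenburg, Kang and Pirot~\cite{CKP} studied the same parameter
when a cycle length is forbidden. They showed that forbidding one even
cycle makes it linear in the maximum degree, and they proposed its exact
maximum.

\begin{conjecture}[\cite{CKP}]\label{conj:ckp}
Every $C_{2k}$-free graph $G$ with maximum degree $\Delta$ satisfies
\[
 \omega(L(G)^2)\leq(2k-1)\Delta-\binom{2k-1}{2}=f(2k-1).
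\]
\end{conjecture}

Some lower bound on $\Delta$ is implicit here, since $f(2k-1)$ is negative
for small $\Delta$. The example behind the conjecture, described below,
exists for $\Delta\geq2k-2$. The earlier bounds are collected in
\textbf{Table~\ref{tab:progress}}. Cho, Choi, Kim and Park~\cite{CCKP} also
proved a companion conjecture of~\cite{CKP} for bipartite graphs.

\begin{table}[H]
\centering
\caption{Earlier upper bounds on $\omega(L(G)^2)$ for $C_{2k}$-free graphs.}
\label{tab:progress}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Range & Authors & Upper bound & Reference\\
\hline
$k=2$, $\Delta\geq4$ & Cames van Batenburg, Kang and Pirot & $3\Delta-3$ & \cite{CKP}\\
\hline
$k\geq3$ & Cames van Batenburg, Kang and Pirot & $O(k^2\Delta)$ & \cite{CKP}\\
\hline
$k\geq3$ & Cho, Choi, Kim and Park & $(2k-1)\Delta+(2k-1)^2$ & \cite{CCKP}\\
\hline
\end{tabular}
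\end{table}

We prove \textbf{Conjecture~\ref{conj:ckp}} for all $k\geq3$ and all
degrees from $2k+O(1)$ on.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all
integers $k\geq3$ and $\Delta\geq2k+C$. If $G$ is $C_{2k}$-free and
$\Delta(G)\leq\Delta$, then
\[
 \omega(L(G)^2)\leq(2k-1)\Delta-\binom{2k-1}{2}.
\]
Every strong clique attaining this bound is the set of all edges meeting
some clique on $2k-1$ vertices.
\end{theorem}

The bound is attained by the example of~\cite{CKP}. Take $K_{2k-1}$ and
attach $\Delta-2k+2$ pendant edges to each vertex. The resulting graph is
$C_{2k}$-free, and its $f(2k-1)$ edges form a strong clique. The next
proposition shows that the degree condition in
\textbf{Theorem~\ref{thm:main}} cannot be lowered to $\Delta\geq2k-2$.

\begin{proposition}\label{prop:example}
Let $2\leq a\leq k-1$ and $\Delta\geq2k-a-1$. There is a $C_{2k}$-free
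graph with maximum degree $\Delta$ whose edges form a strong clique of size
\[
 f(2k-1)+(a-1)(2k-1-\Delta).
\]
In particular, the inequality of \textbf{Conjecture~\ref{conj:ckp}} fails
whenever $k\geq3$ and $k\leq\Delta\leq2k-2$.
\end{proposition}

\begin{proof}
Take a clique $K$ of size $2k-2a$ and independent sets $A$ and $B$ of sizes
$a$ and $\Delta-|K|$. Add all edges between $A$ and $K\cup B$, and attach
$\Delta-(2k-a-1)$ pendant edges to each vertex of $K$.

Every edge meets $A\cup K$. Each vertex of $K$ is adjacent to all other
vertices of $A\cup K$, and the edges missing $K$ form a complete bipartite
graph. Hence all edges together form a strong clique. The vertices of
$A\cup K$ have degree $\Delta$, so the number of edges is
\[
 (2k-a)\Delta-\binom{|K|}{2}-a|K|=(2k-a)\Delta-(k-a)(2k-1),
\]
which is the stated value. A cycle missing $K$ has at most $2a<2k$
vertices. A cycle meeting $K$ uses at most $a-1$ vertices of $B$, so it has
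at most $|K|+2a-1=2k-1$ vertices. For the last assertion, take $a=k-1$.
\end{proof}

We do not decide the range $2k-1\leq\Delta<2k+C$. There,
\textbf{Theorem~\ref{thm:main}} applied with the degree bound $2k+C$ gives
the conjectured inequality up to an additive term $O(k)$.

\section{The Method of the Proof}\label{sec:method}

\subsection{Counting Around a Cycle}\label{subsec:setup}

Our count resembles the structural part of the proof in~\cite{LQYS}, whose
marking of edges and reduction of the host graph we adopt.
There, the edges of a strong clique are marked and a core is built around
an induced five-cycle. The number of marked edges is then bounded by giving
each core vertex its full degree and subtracting the incidences that the
joining condition forces to be wasted. We run such a count around a cycle
of length close to $2k$. As in~\cite{LQYS}, an approximate bound comes
first, and the exact bound follows from the structure of a counterexample.
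The semidefinite certificates of~\cite{LQYS} are not needed. Their place is
taken by rerouting arguments of the kind that is classical for Hamilton
cycles, see for example Chv\'atal and Erd\H{o}s~\cite{CE}. The use of
joined edges to build long cycles goes back to~\cite{CKP,CCKP}.

Throughout this section, $G$ is a graph with $\Delta(G)\leq\Delta$. We fix
a strong clique of $m$ edges in $G$ and call these edges \emph{marked}. No
cycle length is forbidden yet.

A path $v_1\cdots v_n$ with $n\geq4$ is \emph{capped} if $v_1v_2$ and
$v_{n-1}v_n$ are marked. Let $Z$ be a cycle or a capped path, and put
$U=V(Z)$ and $n=|U|$. An \emph{enlargement} of $Z$ is a cycle or a capped
path, respectively, whose vertex set consists of $U$ and between one and
six further vertices. We call $Z$ \emph{stable} if it has no enlargement,
and \emph{dominating} if every marked edge meets $U$.

We give $U$ the cyclic order of $Z$ and write $v^+$ for the successor of
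$v$. If $Z$ is a cycle, put $X=\varnothing$. If $Z=v_1\cdots v_n$ is a
path, put $v_n^+=v_1$ and $X=\{v_{n-1},v_n,v_1\}$. All our constructions
cut the cyclic order at pairs $vv^+$ with $v\notin X$ and reconnect the
pieces into a single cyclic sequence. In the path case, the segment
$v_{n-1}v_nv_1v_2$ survives, so opening the new sequence between $v_n$ and
$v_1$ gives a capped path. Thus the two cases can be treated together. We
write $u\fw v$ for the segment from $u$ forward to $v$, and $v\bw u$ for
the same segment reversed.

For $v\in U$, let $A(v)$ be the set of vertices outside $U$ that are joined
to $v$ by a marked edge. Define
\begin{align*}
 T&=\{v\in U:|A(v)|\geq5\}, & L&=U\setminus T,\\
 T_0&=\{v\in T\setminus X:v^+\in L\}, & T_1&=\{v\in T\setminus X:v^+\in T\}.
\end{align*}
Since the successor map is injective, $|T_0|\leq|L|$. A \emph{link} between
two distinct vertices of $U$ is a path between them that has at least one
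interior vertex and has no interior vertex in $U$.

\begin{lemma}\label{lem:connect}
Let $u,v\in T$ be distinct, and let $S$ be a set of at most four vertices
outside $U$. Then $u$ and $v$ are adjacent, or they have a link that avoids
$S$ and has at most two interior vertices.
\end{lemma}

\begin{proof}
Choose $x\in A(u)\setminus S$ and $y\in A(v)\setminus S$. If $x=y$, then
$uxv$ is a link. Otherwise the marked edges $ux$ and $vy$ are joined, so
one of $uv$, $uy$, $vx$ and $xy$ is an edge.
\end{proof}

We write $u\ast v$ for an edge or link supplied by
\textbf{Lemma~\ref{lem:connect}}, where $S$ consists of the vertices
outside $U$ already used in the construction at hand.

\subsection{Restrictions on a Stable Cycle}

\begin{lemma}\label{lem:stable}
If $Z$ is stable, then the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No two vertices of $T_1$ have a link with at most three interior
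vertices. In particular, $T_1$ is a clique, and the sets $A(v)$ with
$v\in T_1$ are pairwise disjoint.
\item If distinct vertices $u,v\in T_0$ are nonadjacent, then $u^+$ and
$v^+$ are nonadjacent.
\item For each $u\in T_0$, at most one nonneighbor $v\in T_1$ of $u$
satisfies $A(v)\not\subseteq N_G(u)$.
\item If $u\in T_0$ has a nonneighbor in $T_1$, then $u^+$ has at most two
neighbors in $T_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\Lambda$ is such a link between $u,v\in T_1$, then
\[
 u\,\Lambda\,v\bw u^+\ast v^+\fw u
\]
is an enlargement with at most five new vertices. The two consequences
follow from \textbf{Lemma~\ref{lem:connect}} and from the fact that a
common neighbor outside $U$ gives a link.

(ii) Here $u\ast v$ is a link. If $u^+v^+$ were an edge, then
$u\ast v\bw u^+\,v^+\fw u$ would be an enlargement.

(iii) Fix $x\in A(u)$. Suppose that $v\in T_1$ is nonadjacent to $u$ and
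that $y_v\in A(v)\setminus N_G(u)$. Then $x\neq y_v$, and the marked edges
$ux$ and $vy_v$ are joined. Since $u$ is adjacent to neither $v$ nor $y_v$,
the vertex $x$ is adjacent to one of them. If there were two such vertices
$v$ and $v'$, then $y_v\neq y_{v'}$ by (i). They would have a link with
interior in $\{y_v,x,y_{v'}\}$, contrary to (i).

(iv) Let $v\in T_1$ be nonadjacent to $u$, so that $u\ast v$ is a link.
Order $U$ linearly from $u^+$ to $u$, and let $z$ be the first vertex of
$T_1$ in this order. Suppose that $u^+$ is adjacent to some
$w\in T_1\setminus\{v,z\}$. If $w$ comes after $v$, consider
\[
 u\ast v\bw u^+\;\,w\bw v^+\ast w^+\fw u .
\]
If $w$ comes before $v$, then $z,w,v$ occur in this order, and we consider
\[
 u\ast v\bw w^+\ast z\bw u^+\;\,w\bw z^+\ast v^+\fw u .
\]
In each case every vertex of $U$ is visited exactly once, and each $\ast$
connects two distinct vertices of $T$. There are at most three such
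connections, each with at most two interior vertices. Hence
\textbf{Lemma~\ref{lem:connect}} lets us choose them with disjoint
interiors. We obtain an enlargement, which is a contradiction.
\end{proof}

\subsection{The Counting Inequality}

\begin{theorem}\label{thm:count}
If $Z$ is stable and dominating, and $\Delta\geq n+4$, then
\begin{equation}\label{eq:count}
 m\leq f(n)-(\Delta-n-13)|L|+|X|\,n .
\end{equation}
\end{theorem}

\begin{proof}
Put $s=\Delta-n+1\geq5$. For $v\in U$, let $\bar d(v)$ be the number of
nonneighbors of $v$ in $U\setminus\{v\}$. For $Y\subseteq U$, let
$\bar e(Y)$ be the number of nonadjacent pairs in $Y$. The degree bound
shows that
\begin{equation}\label{eq:outside}
 |N_G(v)\setminus U|\leq s+\bar d(v)\qquad(v\in U).
\end{equation}
For $v\in T$, define the \emph{waste}
\[
 \rho(v)=s+\bar d(v)-|A(v)|\geq0,
\]
and put $\rho=\sum_{v\in T}\rho(v)$.

Since $Z$ is dominating,
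\[
 m\leq\sum_{v\in U}\left(|A(v)|+\frac{n-1-\bar d(v)}{2}\right).
\]
The term of a vertex $v\in T$ equals
$\Delta-\frac{n-1}{2}+\frac{\bar d(v)}2-\rho(v)$. A vertex $v\in L$ has
$|A(v)|\leq4$, so its term is at most
$\Delta-\frac{n-1}{2}-\frac{\bar d(v)}2-(s-4)$. The nonadjacent pairs
between $T$ and $L$ cancel in the sum, and we obtain
\begin{equation}\label{eq:capacity}
 m\leq f(n)-(s-4)|L|-\rho+\bar e(T)-\bar e(L).
\end{equation}

It remains to bound $\bar e(T)$. At most $|X|n$ nonadjacent pairs meet $X$.
By \textbf{Lemma~\ref{lem:stable}}(i) and (ii), we have $\bar e(T_1)=0$ and
$\bar e(T_0)\leq\bar e(L)$. Let $p$ be the number of nonadjacent pairs with
one vertex in $T_0$ and the other in $T_1$. We claim that
\begin{equation}\label{eq:cross}
 p\leq10|L|+\rho .
\end{equation}
Substituting these bounds in \eqref{eq:capacity} gives \eqref{eq:count}.

To prove \eqref{eq:cross}, let $B$ be the set of vertices of $T_0$ that
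have a nonneighbor in $T_1$, and put $b=|B|\leq|L|$. We may assume that
$b>0$. The $b$ successors of the vertices of $B$ lie in $L$. By
\textbf{Lemma~\ref{lem:stable}}(iv), they send at most $2b$ edges to $T_1$.
Therefore at most three vertices of $T_1$ have fewer than $b/2$
nonneighbors in $L$.

Call $v\in T_1$ \emph{ordinary} if it has at least $b/2$ nonneighbors in
$L$ and at least $\rho(v)$ nonneighbors in $T_0$. The vertices of $T_1$
that are not ordinary contribute at most $3b+\rho$ to $p$. Every ordinary
vertex satisfies
\begin{equation}\label{eq:ordinary}
 |A(v)|=s+\bar d(v)-\rho(v)\geq s+\frac b2 .
\end{equation}

Fix $u\in B$, and let $J$ be the set of its nonneighbors $v\in T_1$ with
$A(v)\subseteq N_G(u)$. By \textbf{Lemma~\ref{lem:stable}}(iii), the vertex
$u$ has at most $|J|+1$ nonneighbors in $T_1$. Hence
\[
 \bar d(u)\leq(|J|+1)+(|T_0|-1)+|L|+|X|\leq|J|+2|L|+3 .
\]
The sets $A(v)$ with $v\in J$ are disjoint subsets of $N_G(u)\setminus U$.
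Thus \eqref{eq:outside} gives
\[
 \sum_{v\in J}\bigl(|A(v)|-1\bigr)\leq s+2|L|+3 .
\]
All terms on the left are nonnegative. By \eqref{eq:ordinary}, the number
of ordinary vertices in $J$ is at most
\[
 \frac{s+2|L|+3}{s-1+b/2}\leq\frac{s+3}{s-1}+\frac{4|L|}{b}
 \leq2+\frac{4|L|}{b}.
\]
So $u$ has at most $3+4|L|/b$ ordinary nonneighbors. Summing over $u\in B$
yields
\[
 p\leq(3b+\rho)+(3b+4|L|)\leq10|L|+\rho . \qedhere
\]
\end{proof}

\section{The Proof of the Existence of a Large Clique}\label{sec:clique}

In this section and the next, $G$ is $C_{2k}$-free,
$\Delta(G)\leq\Delta$, and the marked strong clique has
\begin{equation}\label{eq:assume}
 m\geq f(2k-1)
\end{equation}
edges. We delete all vertices that lie on no marked edge. We also delete
every unmarked edge that does not join two disjoint marked edges. The
marked edges still form a strong clique, and we keep the name $G$ for the
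remaining graph. Any two of its vertices are at distance at most three.

The aim of this section is the following statement.

\begin{theorem}\label{thm:clique}
There is an absolute constant $k_0\geq2000$ such that the following holds
for $k\geq k_0$ and $\Delta\geq2k+4000$. The graph $G$ has a clique $K$
with $|K|\geq1.9k$ and pairwise disjoint nonempty sets
$A_v\subseteq V(G)\setminus K$, for $v\in K$, such that $vx$ is a marked
edge for every $x\in A_v$.
\end{theorem}

Throughout the section we assume these bounds on $k$ and $\Delta$. Since
$\Delta\geq2k-1$, we have $m\geq f(2k-1)\geq k\Delta$. Each edge meets
fewer than $2\Delta$ edges, itself included, so there is a matching of at
least $k/2$ marked edges.

\subsection{Adjusting the Length of a Cycle}

An enlargement may jump over the length $2k$. We therefore set aside a
bounded set of vertices that can correct the length afterwards. Devices of
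this kind are called adjusters by Liu and Montgomery~\cite{LM}. The first
lemma controls parity.

\begin{lemma}\label{lem:parity}
If $G$ is not bipartite, then there is a set $W_0$ of at most nine vertices
with the following property. Any two disjoint marked edges $e,e'$ of
$G-W_0$ have endpoints $x\in e$ and $y\in e'$ that are connected both by an
odd path and by an even path with interior in $W_0$.
\end{lemma}

\begin{proof}
Since $G$ has diameter at most three, a breadth-first search finds an odd
cycle $O$ of length at most seven. It suffices to connect $e$ and $e'$ by
disjoint paths to two distinct vertices of $O$, without otherwise meeting
$O$. The two arcs of $O$ between these vertices have different parities.

Suppose that two disjoint marked edges $g,g'$ both meet $O$. Put
$W_0=V(O)\cup g\cup g'$. Join $e$ to $g$ and $e'$ to $g'$. If a joining
edge arrives at a vertex outside $O$, continue along $g$ or $g'$ to $O$.
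This gives the required paths.

Suppose that there are no such edges $g,g'$. Every unmarked edge of $G$
joins two disjoint marked edges, so all edges of $O$ are marked. It follows
that $O$ is a triangle. Put $W_0=V(O)$. Each of $e$ and $e'$ is joined to
all three edges of $O$, so each has at least two neighbors on $O$. Hence we
can choose distinct neighbors for $e$ and $e'$.
\end{proof}

\begin{lemma}\label{lem:window}
If $k_0$ is large enough, then there is a set $W$ of at most $41$ vertices
such that $G-W$ has no capped path on $n$ vertices with
$2k-28\leq n\leq2k-13$.
\end{lemma}

\begin{proof}
Take $W_0$ from \textbf{Lemma~\ref{lem:parity}}, or put $W_0=\varnothing$
if $G$ is bipartite. There is a matching $M$ of at least $k/2-9$ marked
edges in $G-W_0$. By \textbf{Lemma~\ref{lem:kst}}, the graph $G[V(M)]$
contains $K_{17,17}$. Choose $x$ and $y$ on opposite sides of this subgraph
with $xy\notin M$, and let $xx'$ and $yy'$ be their edges in $M$. After
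discarding $x'$ and $y'$, we still have a copy $F$ of $K_{15,15}$ with $x$
and $y$ on opposite sides. Put $W=W_0\cup V(F)\cup\{x',y'\}$.

Suppose that $v_1\cdots v_n$ is a capped path in $G-W$ with $n$ in the
stated range. Join $xx'$ to $v_1v_2$. If $G$ is bipartite, join
$v_{n-1}v_n$ to $yy'$ by an edge. Otherwise connect these two edges through
$W_0$, using \textbf{Lemma~\ref{lem:parity}}. We obtain an $x$--$y$ path
$P$ whose interior consists of $v_2,\ldots,v_{n-1}$ and $r$ vertices of
$W_0\cup\{x',y',v_1,v_n\}$, where $0\leq r\leq13$.

We may assume that $n-2+r$ is even. If $G$ is bipartite, this holds because
$P$ and the edge $xy$ form a cycle. Otherwise we choose the parity of the
path through $W_0$ accordingly. Now $2k-(n-2+r)$ is an even number between
$2$ and $30$, and $F$ contains an $x$--$y$ path with exactly this many
vertices. Together with $P$, it forms a cycle of length $2k$, a
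contradiction.
\end{proof}

\subsection{Counting Around a Capped Path}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:clique}}]
Let $W$ be as in \textbf{Lemma~\ref{lem:window}}. The marked edges of $G-W$
form a strong clique of $G-W$, and there are at least $m-41\Delta$ of them.
Two of them are disjoint, and joining these gives a capped path on four
vertices. Let $Z=v_1\cdots v_n$ be a longest capped path in $G-W$ subject
to $n\leq2k-29$. By this choice and \textbf{Lemma~\ref{lem:window}}, no
capped path in $G-W$ has between $n+1$ and $n+6$ vertices. In particular,
$Z$ is stable in $G-W$.

The path $Z$ is also dominating in $G-W$. Indeed, a marked edge $xy$ of
$G-W$ that misses $Z$ is joined to $v_{n-1}v_n$, say at $x$. Then
$v_1\cdots v_{n-1}xy$ or $v_1\cdots v_nxy$ is a capped path on $n+1$ or
$n+2$ vertices, which is impossible.

Apply \textbf{Theorem~\ref{thm:count}} to $Z$ in $G-W$. Using
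\eqref{eq:assume}, $|X|=3$ and $n\leq\Delta$, we obtain
\[
 f(2k-1)-f(n)+(\Delta-n-13)|L|\leq41\Delta+3n\leq44\Delta .
\]
We have $f(2k-1)-f(n)\geq(2k-1-n)(\Delta-2k)$ and
$\Delta-n-13\geq\Delta-2k$. Therefore
\[
 (2k-1-n)+|L|\leq\frac{44\Delta}{\Delta-2k}\leq44+0.022k .
\]
Since $|T_0|\leq|L|$ and $k\geq2000$, it follows that
\[
 |T_1|\geq n-2|L|-3\geq2k-4-2(44+0.022k)\geq1.9k .
\]
By \textbf{Lemma~\ref{lem:stable}}(i), we can take $K=T_1$ and $A_v=A(v)$.
\end{proof}

\section{The Proof of the Bound $(2k-1)\Delta-\binom{2k-1}{2}$}

We keep the assumptions stated at the start of
\textbf{Section~\ref{sec:clique}}, including \eqref{eq:assume}. It suffices
to prove the following statement.
\begin{equation}\label{eq:goal}
 \text{Some clique on $2k-1$ vertices meets every marked edge.}
\end{equation}
Indeed, at most $f(2k-1)$ edges of the original graph meet such a clique.
Hence \eqref{eq:assume} and \eqref{eq:goal} imply that $m=f(2k-1)$ and that
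the marked edges are exactly the edges meeting the clique.

\subsection{The Case $k\geq k_0$}

\begin{theorem}\label{thm:large}
If $k\geq k_0$ and $\Delta\geq2k+4000$, then \eqref{eq:goal} holds.
\end{theorem}

\begin{proof}
Take $K$ and the sets $A_v$ from \textbf{Theorem~\ref{thm:clique}}. Since
$G$ is $C_{2k}$-free, $|K|\leq2k-1$.

We first show that no cycle containing $K$ has length between $2k$ and
$2k+5$. Such a cycle has at least one and at most $0.1k+5$ vertices outside
$K$. They divide $K$ into at most $0.1k+5$ runs of consecutive vertices.
Since $1.9k>6(0.1k+5)$, some run has at least seven vertices. As $K$ is a
clique, we can skip up to five interior vertices of this run and obtain a
cycle of length exactly $2k$, a contradiction.

Let $Z$ be a longest cycle containing $K$ subject to $n=|V(Z)|\leq2k-1$.
Such a cycle exists because $K$ is a clique. By the previous paragraph, $Z$
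is stable.

Suppose that a marked edge $xy$ misses $Z$. Fewer than $0.1k$ vertices of
$Z$ lie outside $K$, so at least $1.7k$ edges of $Z$ have both endpoints in
$K$. The sets $A_v$ are pairwise disjoint and miss $K$, so at most
$0.1k+2$ of them meet $V(Z)\cup\{x,y\}$. Hence $Z$ has an edge $vv'$ with
$v,v'\in K$ for which neither $A_v$ nor $A_{v'}$ meets
$V(Z)\cup\{x,y\}$. Choose $a\in A_v$ and $a'\in A_{v'}$. The edge $xy$ is
joined to both $va$ and $v'a'$. This gives a link between $v$ and $v'$ with
interior in $\{a,x,y,a'\}$. Replacing $vv'$ by this link enlarges $Z$, a
contradiction. Thus $Z$ is dominating.

Now \textbf{Theorem~\ref{thm:count}} applies with $X=\varnothing$ and gives
\[
 f(2k-1)\leq m\leq f(n)-(\Delta-n-13)|L| .
\]
The coefficient of $|L|$ in parentheses is positive, and $f$ is strictly
increasing on $\{1,\ldots,2k-1\}$. Hence $n=2k-1$ and $L=\varnothing$. It
follows that $T_1=V(Z)$, which is a clique by
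\textbf{Lemma~\ref{lem:stable}}(i). This proves \eqref{eq:goal}.
\end{proof}

\subsection{The Cases $3\leq k<k_0$}

For bounded $k$, the vertices of large marked degree can be handled
directly. We need a lemma on weighted complete graphs. The weight of a
cycle is the sum of the weights of its edges.

\begin{lemma}\label{lem:weights}
Let $k\geq3$, and give each edge of a complete graph on $n\geq2k-1$
vertices a weight $w\in\{1,2\}$. If $n\geq2k$ or some edge has weight $2$,
then some cycle has weight exactly $2k$.
\end{lemma}

\begin{proof}
The statement is clear if all weights are $1$, so assume that some edge $e$
has weight $2$. Every Hamilton cycle containing an edge of weight $2$ has
weight at least $2k$.

We first find a cycle whose weight is even and at least $2k$. If all
triangles have even weight, then so do all cycles, and a Hamilton cycle
through $e$ will do. Otherwise some triangle has weights $1,1,1$ or
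$1,2,2$. In both cases we can name its vertices $x,y,z$ so that
\[
 w(xy)+w(yz)=w(xz)+1 .
\]
In the first case we can also arrange that $y\notin e$. In both cases there
is then a Hamilton cycle containing the path $xyz$ and an edge of weight
$2$. If its weight is odd, skipping $y$ lowers the weight by one and gives
the required cycle.

Among all cycles of even weight at least $2k$, choose one of least weight,
and subject to this with the fewest vertices. Suppose that its weight is at
least $2k+2\geq8$, so that it has at least four vertices. Skipping one
vertex lowers the weight by $0$, $1$, $2$ or $3$. By the choice of the
cycle, the decrease is always $1$ or $3$.

If all edges of the cycle have weight $2$, then any two vertices at
distance two on the cycle form an edge of weight $1$. Replacing four
consecutive vertices $a,b,c,d$ by $a,c,b,d$ lowers the weight by $2$, a
contradiction.

Otherwise, by parity, at least two edges of the cycle have weight $1$, and
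so the cycle has at least five vertices. Skipping an endpoint of such an
edge lowers the weight by at most $2$, and hence by exactly $1$. There are
at least three such endpoints, and two of them are not consecutive.
Skipping both lowers the weight by $2$, again a contradiction.
\end{proof}

\begin{theorem}\label{thm:small}
For every $k\geq3$ there is an integer $\Delta_k$ such that \eqref{eq:goal}
holds whenever $\Delta\geq\Delta_k$.
\end{theorem}

\begin{proof}
Since $G$ is $C_{2k}$-free, it contains no $K_{k,k}$. Put $\mu=\mu(k)$. By
\textbf{Lemma~\ref{lem:kst}}, a maximal matching of marked edges has fewer
than $\mu$ edges. Its vertex set $V_0$ meets every marked edge and has size
less than $2\mu$.

Let $U$ be the set of vertices that lie on at least $2\mu+3k$ marked edges.
Then $U\subseteq V_0$, and at most $2\mu(2\mu+3k)$ marked edges miss $U$.
Hence
\[
 (2k-1)\Delta-\binom{2k-1}{2}\leq m\leq|U|\Delta+2\mu(2\mu+3k).
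\]
If $\Delta_k$ is large enough, this forces $|U|\geq2k-1$. For $u\in U$, let
$A(u)$ be the set of vertices outside $U$ that are joined to $u$ by a
marked edge. We have $|A(u)|\geq3k$.

Let $u,v\in U$ be distinct and nonadjacent. The sets
$A(u)\setminus N_G(v)$ and $A(v)\setminus N_G(u)$ are disjoint. If $x$ lies
in the first and $y$ in the second, then $xy$ is the only edge that can
join $ux$ to $vy$. So all edges between these two sets are present, and one
of the sets has fewer than $k$ elements. It follows that $u$ and $v$ have
at least $2k$ common neighbors outside $U$.

Give each pair in $U$ weight $1$ if it is adjacent and weight $2$
otherwise. A cycle of weight $2k$ would give a cycle of length $2k$ in $G$,
by routing its pairs of weight $2$ through distinct common neighbors
outside $U$. Thus \textbf{Lemma~\ref{lem:weights}} shows that $|U|=2k-1$
and that $U$ is a clique.

Finally, suppose that a marked edge $xy$ misses $U$. Choose distinct
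$u_1,u_2,u_3\in U$ and distinct vertices $a_i\in A(u_i)\setminus\{x,y\}$.
Each edge $u_ia_i$ is joined to $xy$, and two of them are joined to the
same endpoint. We may assume that $u_1a_1$ and $u_2a_2$ are both joined to
$x$. Then there is a $u_1$--$u_2$ path with $t\in\{1,2,3\}$ interior
vertices, all in $\{a_1,x,a_2\}$. Since $3\leq2k-t\leq2k-1$, the clique $U$
contains a $u_1$--$u_2$ path on $2k-t$ vertices. The two paths form a cycle
of length $2k$, a contradiction. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem~\ref{thm:main}}]
Put $C=\max\{4000,\Delta_3,\ldots,\Delta_{k_0-1}\}$. Let
$\Delta\geq2k+C$, and mark a strong clique with at least $f(2k-1)$ edges.
By \textbf{Theorems~\ref{thm:large} and~\ref{thm:small}}, statement
\eqref{eq:goal} holds. As noted at the start of this section, it gives both
the bound and the description of the extremal strong cliques.
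\end{proof}

\end{document}
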